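\documentclass{scrartcl}
\usepackage[margin=2cm,includefoot]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}

\begin{document}
\title{Brownian motion conditioned to spend limited time outside a growing ball -- a sharp criterion for extreme entropic repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g$ be any positive non-decreasing function. We condition a Brownian motion in $\R^d$ to spend at most $s_T$ time units outside the ball of radius $g(t)$ during $[0,T]$. We prove that, as $T\to\infty$, it converges to the process conditioned never to leave the ball if and only if $s_T=o(\int_0^T g(t)^{-3}\D t)$. We also prove the corresponding criterion for a bound imposed at all times, and two-sided estimates for the first exit time. This extends a theorem of Aurzada, Kolb and Schickentanz on a fixed interval and a fixed budget. Their conjecture on growing intervals turns out to hold for $g(t)=(1+t)^\alpha$ with $\alpha\le 1/3$ and to fail for $1/3<\alpha<1/2$. For a fixed bounded domain, with no regularity assumption, we show that the criterion is $s_T=o(T)$.
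\end{abstract}

\section{Introduction and main results}

A process conditioned on an unlikely constraint often obeys a stricter one. For Brownian motion with restricted local times or occupation times, this entropic repulsion was studied by Benjamini and Berestycki in~\cite{BB10,BB11} and subsequently in~\cite{KS16,AS22}. An extreme form was discovered by Aurzada, Kolb and Schickentanz \cite[Theorem~1]{AKS23}: If a one-dimensional Brownian motion may spend a fixed amount of time outside $(-1,1)$ during $[0,T]$, then its weak limit as $T\to\infty$ is the taboo process of Knight~\cite{Kni69}, which stays inside forever. They asked what happens if the budget grows with time, or if the interval does. For the second question, they conjectured that the phenomenon persists as long as the boundary stays strictly below the fluctuations of Brownian motion.

The later work known to us concerns budgets proportional to $T$. The integral of $B_t^2$ is treated in~\cite{ALS23}. Integrals of continuous confining potentials in $\R^d$ are treated in~\cite{Sch26}, with convergence in total variation on bounded time intervals. In~\cite{BSS26}, a Brownian motion with drift is conditioned on a large deviation of the fraction of time it spends in $[-1,1]$. Here we determine exactly when extreme repulsion occurs, for all non-decreasing boundaries and budgets and in every dimension.

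Let $d\ge1$ and let $g:[0,\infty)\to[1,\infty)$ be non-decreasing. The normalization $g\ge 1$ can be achieved by scaling, and no continuity or growth condition is imposed. Under $\p_y$, let the canonical process $B$ on $\mathcal C([0,\infty),\R^d)$ be a Brownian motion started at $y$, where $|y|<g(0)$. Set
$$
\Gamma_T:=\int_0^T\1_{\{|B_t|>g(t)\}}\D t,\qquad G(T):=\int_0^T\frac{\D t}{g(t)^3},\qquad T\in[0,\infty].
$$
Replacing $>$ by $\ge$ almost surely leaves $\Gamma$ unchanged. We say that path laws converge \emph{locally in total variation} if their restrictions to $\F_t:=\sigma(B_v:v\le t)$ converge in total variation for every $t$. This implies weak convergence.

\begin{thm}\label{thm:main}
As $T\to\infty$, the laws $\p_y(\,\cdot\mid\Gamma_T=0)$ converge locally in total variation to a law $\Q_y$.
\begin{enumerate}[(a)]
\item Let $s_T>0$ be arbitrary. The laws $\p_y(\,\cdot\mid\Gamma_T\le s_T)$ converge weakly to $\Q_y$ if and only if
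$$\lim_{T\to\infty}\frac{s_T}{G(T)}=0.$$
\item Let $f:[0,\infty)\to[0,\infty)$ be non-decreasing. The laws $\p_y(\,\cdot\mid\Gamma_t\le f(t)\text{ for all }t\le T)$ converge weakly to $\Q_y$ if and only if
$$\liminf_{t\to\infty}\frac{f(t)}{G(t)}=0.$$
\end{enumerate}
In both cases, the convergence then holds locally in total variation.
\end{thm}

The case $d=1$, $g\equiv1$, $s_T\equiv s$ is Theorem~1 of~\cite{AKS23}. For this fixed interval, the budget may therefore be any $s_T=o(T)$, and this range is optimal. For $d=1$ and power functions $g$, the law $\Q_y$ was studied in~\cite{Oca18}.

We can also say how long the conditioned process stays inside.

\begin{prop}\label{prop:exit}
There are $c,C>0$, depending only on $d,g,y$, with the following property. If $s>0$, $1\le t\le T$ and
$\eps:=\min\{s^{1/2},(s/G(T))^{1/3}\}\le c$, then
$$
\e^{-C\eps G(t)}\le\p_y(\Gamma_t=0\mid\Gamma_T\le s)\le\e^{-c\eps G(t)}.
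$$
\end{prop}

For $g\equiv1$ and $T^{-2}\ll s\ll T$, the first exit thus occurs at a time of order $(T/s)^{1/3}$. For fixed $s$ and $G(\infty)=\infty$, the choice $t=T$ shows that $\log(\p_y(\Gamma_T\le s)/\p_y(\Gamma_T=0))$ has order $G(T)^{2/3}$. For a fixed interval, the exact asymptotics of this ratio follow from~\cite[Proposition~2]{AKS23}.

For a fixed budget, Theorem~\ref{thm:main} becomes an integral test: Extreme repulsion occurs if and only if $G(\infty)=\infty$. On the other side of the test, there is still a limit.

\begin{thm}\label{thm:finite}
Let $s>0$ and $G(\infty)<\infty$. Then $\p_y(\,\cdot\mid\Gamma_T\le s)$ converges locally in total variation to a law $\Q_y^s$. Under $\Q_y^s$, the set $\{t:|B_t|>g(t)\}$ is almost surely bounded, and
$$\Q_y^s(\Gamma_\infty=0)=\lim_{T\to\infty}\frac{\p_y(\Gamma_T=0)}{\p_y(\Gamma_T\le s)}\in(0,1).$$
\end{thm}

The conjecture in~\cite{AKS23} is phrased informally. For $g(t)=(1+t)^\alpha$, its conclusion is true if $0\le\alpha\le1/3$ and false if $1/3<\alpha<1/2$, although these boundaries are $o(\sqrt t)$. Heuristically, staying inside has probability roughly $\exp(-\lambda\int_0^Tg^{-2})$ for a constant $\lambda$, cf.~\cite{Nov81}. Moving the boundary outwards by one unit changes this exponent by an amount of order $G(T)$.

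If the boundary does not move, we can dispense with rotational symmetry and with all boundary regularity.

\begin{thm}\label{thm:domain}
Let $D\subseteq\R^d$ be bounded, open and connected, let $y\in D$ and set $\Gamma^D_T:=\int_0^T\1_{\{B_t\notin D\}}\D t$. Then $\p_y(\,\cdot\mid\Gamma_T^D=0)$ converges locally in total variation to a law $\Q_y^D$. For $s_T>0$, the laws $\p_y(\,\cdot\mid\Gamma^D_T\le s_T)$ converge weakly to $\Q_y^D$ if and only if $s_T=o(T)$. The convergence then holds locally in total variation.
\end{thm}

If $D$ is Kac regular, for instance Lipschitz (see~\cite{BG17}), then $\Q_y^D$ is the usual Brownian motion conditioned to stay in $D$. In general it need not be, since $\Gamma^D$ does not see slits of measure zero.

The proof in~\cite{AKS23} inverts an explicit Laplace transform, which is not available here. We estimate instead how the probability of the constraint changes when the budget is reduced slightly. One inequality comes from inserting a short excursion into the path, and the other from deleting a piece of an excursion. This resembles Kesten's use of patterns in~\cite{Kes63}. Irregular boundaries can be handled because delaying a path never increases its occupation time. We also use reflections and the exchange of two paths at their meeting time, which goes back to Karlin and McGregor~\cite{KM59}.

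Several questions remain open. When the criterion of Theorem~\ref{thm:main} fails, we prove the existence of a limit only for constant budgets. We do not identify sharp constants in Proposition~\ref{prop:exit}, and we do not treat growing domains other than balls.

Section~\ref{sec:exit} develops the main estimates and proves Proposition~\ref{prop:exit}. Theorems~\ref{thm:main} and~\ref{thm:finite} are deduced in Section~\ref{sec:main}. Section~\ref{sec:domain} contains the proof of Theorem~\ref{thm:domain} and can be read independently.

\section{Proof of Proposition~\ref{prop:exit}}\label{sec:exit}

\subsection{Preliminaries}

Changing $g$ on a countable set, we may assume that it is right-continuous. Then $\tau:=\inf\{t:|B_t|>g(t)\}$ satisfies $|B_\tau|=g(\tau)$ if $\tau<\infty$, and
$$\{\tau\ge t\}=\{\Gamma_t=0\}=\{|B|\le g\text{ on }[0,t]\}.$$
Fix $\theta\in[1/2,1)$ with $|y|\le\theta g(0)$. Unless stated otherwise, the positive constants $c,C$ depend only on $d$ and $\theta$, and only on $d$ in statements not involving $y$. They may change from line to line. Stopping times refer to the right-continuous version of the filtration, and $p_t(x,z)$ denotes the Gaussian transition density.

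Let $\phi$ be the principal Dirichlet eigenfunction of $-\frac12\Delta$ in the unit ball, with eigenvalue $\lambda$, normalized by $\phi(0)=1$ and extended by zero. It is a non-increasing function of $|x|$, and $\phi(x)\ge c(1-|x|)$.

A \emph{budget} is a non-decreasing function $f:[0,\infty)\to[0,\infty]$ which is infinite from some time on. Write $\p_{t,x}$ for Brownian motion started from $x$ at time $t$, and let $\Gamma_{t,v}:=\int_t^v\1_{\{|B_z|>g(z)\}}\D z$, with $\Gamma_{t,v}:=0$ for $v<t$. Given a budget and $\gamma\ge0$, set
$$
E_{t,\gamma}:=\{\gamma+\Gamma_{t,v}\le f(v)\text{ for all }v\ge t\},\qquad u(t,x,\gamma):=\p_{t,x}(E_{t,\gamma}),\qquad E:=E_{0,0}.
$$
Every conditioning event in Theorem~\ref{thm:main} is of the form $E$, with $f=\infty$ on $(T,\infty)$.

\begin{lem}\label{l:mono}
\begin{enumerate}[(a)]
\item The function $u(t,x,\gamma)$ is non-decreasing in $t$, non-increasing in $\gamma$, and a non-increasing function of $|x|$.
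\item Let $\theta':=(1+\theta)/2$. For $v\ge0$ and $0<\eta\le1-\theta'$,
$$\p_y\big(E,\ (1-\eta)g(v)<|B_v|\le g(v)\big)\le C\eta\,\p_y\big(E,\ |B_v|\le\theta'g(v)\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
(a) Monotonicity in $\gamma$ is clear. A path satisfying the constraint still satisfies it when started later, because $f$ and $g$ are non-decreasing. Clearly $u$ is rotation invariant. If $|x'|<|x|$, let $H$ be the hyperplane bisecting the segment from $x$ to $x'$. Reflecting a Brownian motion from $x$ in $H$ until it hits $H$ gives a Brownian motion from $x'$ whose norm is never larger.

(b) We may assume $v>0$. The measure $\p_y(E,B_v\in\mathrm dz)$ has density $p_v(y,z)\p_y(E\mid B_v=z)$. Let $z,z'$ lie on a ray from the origin, with $|y|\le|z'|<|z|$, and let $H$ be their bisecting hyperplane. Both $0$ and $y$ lie on the side of $z'$. Reflect a path with $B_v=z$ between its last visit to $H$ before $v$ and its first visit after $v$. By the reflection principle, this maps $p_v(y,z)\p_y(\,\cdot\mid B_v=z)$ to the restriction of $p_v(y,z')\p_y(\,\cdot\mid B_v=z')$ to paths visiting $H$ before $v$. It does not increase the norm, so it maps $E$ into $E$. Hence the density is non-increasing along rays beyond radius $|y|$. Now compare the radii in $((1-\eta)g(v),g(v)]$ with those in $[\theta g(v),\theta'g(v)]$, using polar coordinates.
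\end{proof}

\begin{lem}\label{l:swap}
Let $t<t'$ and suppose $f=\infty$ on $(t',\infty)$. Let $\tilde g\le g$ be non-decreasing on $[t,t']$, let $\psi\ge0$ be a bounded non-increasing function of $|x|$, and set
$h(x):=\E_{t,x}[\psi(B_{t'});\,|B|\le\tilde g\text{ on }[t,t']]$. Then
$$h(x)\,u(t,0,\gamma)\le h(0)\,u(t,x,\gamma).$$
\end{lem}

\begin{proof}
Let $R$ and $R'$ be the norms of independent Brownian motions started at time $t$ from $x$ and $0$. Write $\Psi$ for the functional of the radial path that defines $h$, and $I$ for the indicator of $E_{t,\gamma}$. We must show $\E[\Psi(R)I(R')]\le\E[\Psi(R')I(R)]$.

Let $\zeta$ be the first meeting time of $R$ and $R'$. If $\Psi(R)>0$, then $R'\le R\le\tilde g$ up to time $\zeta\wedge t'$, so neither path has used any budget by then. On $\{\zeta>t'\}$, this gives the inequality pathwise. On $\{\zeta\le t'\}$, exchange the two paths after $\zeta$, obtaining $\hat R$ from $|x|$ and $\hat R'$ from $0$. Then $\Psi(R)I(R')\le\Psi(\hat R')I(\hat R)$. The exchange preserves $\zeta$ and, by the strong Markov property, the joint law.
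\end{proof}

Take $\tilde g\equiv g(t)$, $\psi=\phi(\cdot/g(t))$ and $t'$ large. Then $h$ is a multiple of $\psi$, so for every budget
\begin{equation}\label{e:harnack}
\phi(x/g(t))\,u(t,0,\gamma)\le u(t,x,\gamma)\le u(t,0,\gamma).
\end{equation}
For $\beta,t>0$, we also consider
$$V(v,x):=V_{\beta,t}(v,x):=\E_{v,x}\big[\e^{-\beta\Gamma_{v,t}}\big].$$
This is the average of $u(v,x,0)$ over budgets which equal an $\mathrm{Exp}(\beta)$ distributed constant on $[0,t]$ and are infinite afterwards. Therefore $V$ shares the monotonicity in time and space from Lemma~\ref{l:mono}(a) and satisfies~\eqref{e:harnack}.

Finally, we divide $[0,t)$ into finitely many \emph{blocks} $[t_j,t_{j+1})$ by setting $t_0:=0$, $g_j:=g(t_j)$ and
$$t_{j+1}:=\min\big\{t_j+g_j^2,\ \inf\{v:g(v)\ge2g_j\},\ t\big\}.$$
On block $j$ we have $g_j\le g<2g_j$. Call the block \emph{long} if its length is $g_j^2$. Any other block is the last one or satisfies $g_{j+1}\ge2g_j$, so the sum of $1/g_j$ over these blocks is at most $3/g(0)$. The integral of $g^{-3}$ over block $j$ is at most $1/g_j$, and at least $1/(8g_j)$ if the block is long. Hence
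\begin{equation}\label{e:blocks}
G(t)-3\le\sum_{j\text{ long}}\frac1{g_j}\le\sum_j\frac1{g_j}\le8G(t)+\frac3{g(0)}.
\end{equation}

\subsection{Comparison with the killed process}

Set $\Phi(v):=\E_y[\phi(B_v/g(v));\,\tau\ge v]$. Confining the path to the ball of radius $g(a)$ after time $a$ shows that
\begin{equation}\label{e:Phi}
\Phi(v)\ge\e^{-\lambda(v-a)/g(a)^2}\Phi(a),\qquad a\le v.
\end{equation}
Lemma~\ref{l:mono}(b), with $E=\{\Gamma_v=0\}$ and $\eta=1-\theta'$, gives
\begin{equation}\label{e:bulk}
\p_y(\tau\ge v)\le C\Phi(v).
\end{equation}

\begin{lem}\label{l:density}
On block $j$, we have $\p_y(\tau\in\mathrm dv)\le Cg_j^{-2}\Phi(t_{j+1})\D v$.
\end{lem}

\begin{proof}
We use two standard facts on the exit time from the unit ball. Its density is bounded on $(0,\infty)$, uniformly over starting points of norm at most $\theta$. It is also bounded on $[1,\infty)$, uniformly over all starting points.

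Let $v\in[t_j,t_{j+1})$, $\ell:=g(v)$ and $a:=\max\{v-\ell^2,\ \inf\{z\ge0:g(z)\ge\ell/2\}\}$. Either $v-a=\ell^2$, or $|B_a|\le\theta\ell$ on $\{\tau\ge a\}$. On $\{v\le\tau<v+\delta\}$, the first time after $a$ at which $|B|$ exceeds $\ell$ lies in $[v,v+\delta)$. The Markov property at $a$ and scaling yield
$$\p_y(v\le\tau<v+\delta)\le C\delta\ell^{-2}\,\p_y(\tau\ge a),\qquad\delta>0.$$
Since $g(a)\ge\ell/2$ and $t_{j+1}-a\le2\ell^2$, we get $\p_y(\tau\ge a)\le C\Phi(t_{j+1})$ from~\eqref{e:bulk} and~\eqref{e:Phi}.
\end{proof}

A visit to the boundary just before a jump of $g$ costs almost no occupation time. The next estimate is therefore averaged over the time of the visit.

\begin{lem}\label{l:average}
For every block and every $\beta>0$,
$$\int_{t_j}^{t_{j+1}}\sup_{|x|=g(v)}\E_{v,x}\big[\e^{-\beta\Gamma_{v,t_{j+1}}}\big]\D v\le\frac{Cg_j}{\sqrt\beta}.$$
\end{lem}

\begin{proof}
Write $a:=t_j$, $b:=t_{j+1}$ and $\kappa:=\sqrt{2\beta}$. Since $b-a\le g_j^2$, we may assume $1/\kappa\le g_j$. For a one-dimensional Brownian motion $W$, set
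$$w(v,x):=\E_{v,x}\Big[\exp\Big(-\beta\int_v^b\1_{\{W_z>g(z)\}}\D z\Big)\Big],\qquad x\in\R,$$
with $w=1$ for $v\ge b$. Projecting $B$ onto the direction of its starting point shows that the integrand in the lemma is at most $w(v,g(v))$.

As in Lemma~\ref{l:mono}(a), $w$ is non-decreasing in $v$. The time $\zeta$ which $W$ needs to descend by $z\ge0$ satisfies $\E\e^{-\beta\zeta}=\e^{-\kappa z}$. Hence
\begin{equation}\label{e:descend}
w(v,x+z)\ge\E[\e^{-\beta\zeta}w(v+\zeta,x)]\ge\e^{-\kappa z}w(v,x).
\end{equation}
Differentiating the exponential in the definition of $w$ with respect to the lower limit of integration and using the Markov property, we obtain
$$1-w(a,x)=\beta\int_a^b\int_{g(v)}^\infty p_{v-a}(x,z)\,w(v,z)\D z\D v,$$
where $p$ is now the one-dimensional kernel. Integrate over $x\le3g_j$. The left side gives at most
$$\int_{-\infty}^{3g_j}\p_0\Big(x+\max_{[0,g_j^2]}W>g_j\Big)\D x\le3g_j.$$
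On the right side, keep only $z\le g(v)+1/\kappa$. Then $z\le3g_j$, so the integral of $p_{v-a}(x,z)$ over $x\le 3g_j$ is at least $1/2$. By~\eqref{e:descend}, the right side gives at least $\frac{\beta}{2\e\kappa}\int_a^bw(v,g(v))\D v$, and the claim follows.
\end{proof}

\begin{lem}\label{l:soft}
Let $\beta,t>0$ and $L:=\beta^{-1/2}(G(t)+1/g(0))$.
\begin{enumerate}[(a)]
\item We have $\E_y[\e^{-\beta\Gamma_t}]\le\e^{CL}\,\p_y(\Gamma_t=0)$.
\item We have $\p_y(\Gamma_t=0\mid E)\ge\e^{-CL}$, provided that
\begin{equation}\label{e:price}
u(v,0,\gamma)\le\e^{1-\beta\gamma}\,u(v,0,0)\qquad\text{for all }v\le t,\ \gamma\ge0.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
In case~(a), let $X:=\e^{-\beta\Gamma_t}$ and $U:=V_{\beta,t}$. In case~(b), let $X:=\1_E$ and $U:=u(\cdot,\cdot,0)$. Set
$$Z(v):=\E_y[X;\tau\ge v]=\E_y[U(v,B_v);\tau\ge v],\qquad v\le t.$$
Both claims read $Z(0)\le\e^{CL}Z(t)$. The Markov property, radial monotonicity and, in case~(b), assumption~\eqref{e:price} give
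$$U(v,x)\le\e\cdot\E_{v,x}\big[\e^{-\beta\Gamma_{v,t_{j+1}}}\big]\,U(t_{j+1},0),\qquad v\le t_{j+1}.$$
By the strong Markov property, Lemmas~\ref{l:density} and~\ref{l:average}, and~\eqref{e:harnack},
$$
Z(t_j)-Z(t_{j+1})=\E_y[U(\tau,B_\tau);\,t_j\le\tau<t_{j+1}]
\le\frac{C}{\sqrt\beta\,g_j}\Phi(t_{j+1})U(t_{j+1},0)\le\frac{C}{\sqrt\beta\,g_j}Z(t_{j+1}).
$$
Multiply the resulting bounds on $Z(t_j)/Z(t_{j+1})$ and use~\eqref{e:blocks}.
\end{proof}

If $f(t)\le s$, then $u(v,0,\gamma)=0$ for $v\le t$ and $\gamma>s$, so~\eqref{e:price} holds trivially with $\beta=1/s$. We next improve on this value of $\beta$.

\subsection{Inserting an excursion}

\begin{lem}\label{l:insert}
For each $\eta>0$, there is $c_\eta>0$, depending only on $d$ and $\eta$, such that the following holds. If $v'-v\ge\eta g(v')^2$, $0<r\le\min\{1/4,v'-v\}$, $|x|\le g(v)$ and $\gamma\ge0$, then
$$\p_{v,x}\big(E_{v,\gamma},\ \Gamma_{v,v'}\ge r/2\big)\ge c_\eta\frac{\sqrt r}{g(v')}\,u(v,0,\gamma+r).$$
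\end{lem}

\begin{proof}
We may assume $\gamma+r\le f(v)$, since otherwise the right side vanishes. Let $\sigma:=\inf\{z:\Gamma_{v,z}\ge r/2\}$. With probability at least $c_\eta$, we have $|B|>g(v')$ throughout the second half of $[v,v']$, and then $\sigma\le v'$.

To bound the overshoot at $\sigma$, consider the martingale $M:=\int_v^{\cdot}\1_{\{|B_z|>g(z)\}}\D B_z$. Doob's inequality gives $\E\sup_{z\le\sigma}|M_z|^2\le2dr$. On $\{\sigma\le v'\}$, let $z_0:=\sup\{z\le\sigma:|B_z|\le g(z)\}$. Then $|B_{z_0}|\le g(\sigma)$. The continuous martingale $B-M$ is constant on $[z_0,\sigma]$, because its quadratic variation is. Thus $|B_\sigma|\le g(\sigma)+2\sup_{z\le\sigma}|M_z|$. For a large $K=K(d,\eta)$, Chebyshev's inequality now yields
$$\p_{v,x}\big(\sigma\le v',\ |B_\sigma|\le g(\sigma)+K\sqrt r\big)\ge c_\eta.$$
Since $g(\sigma)\ge2\sqrt r$, on this event the conditional probability of $|B_{\sigma+r/2}|\le g(\sigma)-\sqrt r$ is at least $c_\eta$. Up to time $\sigma+r/2$, at most $r$ time units are spent outside, so the constraint is respected. By~\eqref{e:harnack} and Lemma~\ref{l:mono}(a), it is respected afterwards with conditional probability at least $c\sqrt r\,g(v')^{-1}u(v,0,\gamma+r)$.
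\end{proof}

\begin{lem}\label{l:expensive}
Let $t\le t^*$ and $s\in(0,\infty)$ with $f(t^*)\le s$. Set $\Delta:=G(t^*)-G(t)$ and $\delta:=\min\{s^{1/2},(s/\Delta)^{1/3}\}$. If $\delta\le c$, then~\eqref{e:price} holds with $\beta=c\delta^{-2}$. Consequently,
\begin{equation}\label{e:stay}
\p_y(\Gamma_t=0\mid E)\ge\e^{-C\delta(1+G(t))}.
\end{equation}
\end{lem}

\begin{proof}
Decreasing $t$ does not increase $\delta$, so it suffices to prove the inequality in~\eqref{e:price} at time $t$. Assume $\delta\le1/2$. If $\delta=s^{1/2}$ or $\Delta\le32$, then $s\le32\delta^2$ and the trivial value $\beta=1/s$ suffices. So let $\Delta>32$ and $s=\delta^3\Delta\le\Delta/8$.

For $v\in[t,t^*]$, put $v':=v+g(v)^2$. Call $v$ \emph{good} if $v'\le t^*$ and $g(v')\le2g(v)$. If $v$ is not good and $2^k\le g(v)<2^{k+1}$, then $v$ precedes $\min\{t^*,\inf\{z:g(z)\ge2^{k+1}\}\}$ by at most $4^{k+1}$. Such times therefore contribute at most $\sum_{k\ge0}4^{k+1}2^{-3k}=8$ to $\Delta$.

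Let $0<r\le1/4$. For good $v$, the Markov property and Lemmas~\ref{l:insert} and~\ref{l:mono}(a) give
$$\E_{t,0}[\Gamma_{v,v'};\,E_{t,\gamma}]\ge c\,\frac{r^{3/2}}{g(v)}\,\p_{t,0}\big(E_{t,\gamma+r},\ |B_v|\le g(v)\big).$$
Integrate over good $v$ against $g(v)^{-2}\D v$. If $v$ is good and $z\in[v,v']$, then $v\in[z-g(z)^2,z]$ and $g(v)^{-2}\le4g(z)^{-2}$. Hence the integral of $\Gamma_{v,v'}$ is at most $4\Gamma_{t,t^*}$. Moreover, $\Gamma_{t,t^*}\le s$ on $E_{t,\gamma}\supseteq E_{t,\gamma+r}$. Using $g\ge1$, we obtain
$$4s\,u(t,0,\gamma)\ge cr^{3/2}(\Delta-8-s)\,u(t,0,\gamma+r)\ge\tfrac c2r^{3/2}\Delta\,u(t,0,\gamma+r).$$
Choose $r=C\delta^2$ with $C$ large, which is admissible if $\delta$ is small. Then $u(t,0,\gamma+r)\le\e^{-1}u(t,0,\gamma)$ for all $\gamma\ge0$. Iteration proves~\eqref{e:price}, and Lemma~\ref{l:soft}(b) gives~\eqref{e:stay}.
\end{proof}

\subsection{Deleting a piece of an excursion}

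The following lemma is a converse to Lemma~\ref{l:expensive}.

\begin{lem}\label{l:cheap}
There is $c_0=c_0(d)\in(0,1/4]$ with the following property. Let $\eps\in(0,1]$ and $a\ge0$, and suppose
\begin{equation}\label{e:large}
f(v)\ge\max\{\eps^2,\eps^3G(v)\}\qquad\text{for all }v\ge a.
\end{equation}
Then $u(v,0,c_0\eps^2)\ge c\,u(v,0,0)$ for all $v\ge a$.
\end{lem}

\begin{proof}
Shifting time, we may assume $v=a=0$. Write $\p:=\p_0$ and $Q:=\p(\,\cdot\mid E)$. Let $r:=b\eps^2$, where $b\in(0,1/4]$ will be chosen depending only on $d$. Define
$$\Gamma'_v:=\int_0^v\1_{\{|B_z|>g(z+r)\}}\D z\le\Gamma_v,\qquad\rho:=\inf\{v\ge0:r/2+\Gamma_v'>f(v+r)\}.$$
Thus $\Gamma'$ is the occupation time of the path delayed by $r$, and $\p(\rho=\infty)=u(r,0,r/2)$. Since $r/2\le f(0)$, \eqref{e:harnack} and~\eqref{e:Phi} give $u(0,0,r/2)\ge\e^{-\lambda}u(r,0,r/2)$. With $c_0:=b/2$, it therefore suffices to bound
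$$\alpha:=\p(\rho=\infty)/\p(E)$$
from below. Note that $Q(\rho=\infty)\le\alpha$.

\emph{Step 1: Pieces which can be deleted.} Set $\sigma_0:=-r$ and, for $k\ge1$,
\begin{align*}
\sigma_k&:=\inf\{v\ge\sigma_{k-1}+r:|B_v|>g(v+r)\},\\
A_k&:=\{\sigma_k<\infty,\ |B_v|>|B_{\sigma_k}|\text{ for all }v\in[\sigma_k+r/2,\sigma_k+r]\}.
\end{align*}
On $\{\sigma_k<\infty\}$, we have $|B_{\sigma_k}|\ge g(\sigma_k+r)\ge\sqrt r$. By scaling, on this event and for any unit vector $\mathbf n$,
\begin{equation}\label{e:p}
\p\big(A_k,\ |B_{\sigma_k+2r}|\le|B_{\sigma_k}|\ \big|\ \F_{\sigma_k}\big)\ge\p\big(B\cdot\mathbf n>0\text{ on }[\tfrac12,1],\ |B_2+\mathbf n|\le1\big)=:\e^2p>0.
\end{equation}
Fix $\delta=\delta(d)\in(0,1)$ with $2\delta^{p/2}\le\e^{-1}$.

On $A_k$, we have $\Gamma_{\sigma_k+r}\ge\Gamma'_{\sigma_k}+r/2$ and $|B_{\sigma_k+r}|\ge|B_{\sigma_k}|$. On $\{\sigma_k\le\rho,\ \sigma_k<\infty\}$, Lemma~\ref{l:mono}(a) and the strong Markov property thus give
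\begin{equation}\label{e:delete}
\p(E\cap A_k\mid\F_{\sigma_k})\le u\big(\sigma_k+r,B_{\sigma_k},\Gamma'_{\sigma_k}+r/2\big)=\p(\rho=\infty\mid\F_{\sigma_k}).
\end{equation}
Let $K$ be the first $k$ with $\sigma_k\le\rho$, $\sigma_k<\infty$ and $Q(A_k\mid\F_{\sigma_k})\ge\delta$. Integrating~\eqref{e:delete} over $\{K=k\}$ and summing over $k$, we get $Q(K<\infty)\le\alpha/\delta$. The lemma follows once we show
\begin{equation}\label{e:half}
Q(\rho<\infty,\ K=\infty)\le1/2,
\end{equation}
because then $\alpha+\alpha/\delta\ge1/2$.

\emph{Step 2: Counting the pieces.} On $\{\rho<\infty\}$, let $N:=\#\{k\ge1:\sigma_k\le\rho\}$. Then $\Gamma'_\rho\le Nr$, and the definition of $\rho$ gives
$$f(\rho+r)\le r/2+\Gamma'_\rho\le(N+1)r.$$
By~\eqref{e:large}, $N\ge1/b-1$. For each possible value $n$ of $N$, define the finite deterministic time
$$T_n:=\sup\{v:f(v)\le(n+1)r\}.$$
On $\{\rho<\infty,N=n\}$, we have $\sigma_n+r\le T_n$. By continuity of $G$ and $\Gamma$,
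\begin{equation}\label{e:Tn}
\eps G(T_n)\le b(n+1),\qquad\text{and}\qquad\eps^{-2}\Gamma_{T_n}\le b(n+1)\text{ on }E.
\end{equation}
Let $S_n:=\sum_{k=1}^n\1_{A_k}$. The event $A_k\cap\{\sigma_k\le\rho,K>k\}$ belongs to $\F_{\sigma_{k+1}}$, and its $Q$-probability given $\F_{\sigma_k}$ is at most $\delta$. A union bound over subsets of $\{1,\dots,n\}$ yields
$$Q(\rho<\infty,\ K=\infty,\ N=n,\ S_n\ge pn/2)\le2^n\delta^{pn/2}\le\e^{-n}.$$
It remains to estimate the probability of $J_n:=\{\sigma_n+r\le T_n,\ S_n<pn/2\}\in\F_{T_n}$.

\emph{Step 3: A change of measure.} Let $\beta:=\eps^{-2}$ and $V:=V_{\beta,T_n}$. Let $\mu$ be the probability measure whose $\p$-density is proportional to $\e^{-\beta\Gamma_{T_n}}$. On $\{\sigma_k\le T_n\}$, \eqref{e:p} and the monotonicity of $V$ imply
$$\mu(A_k\mid\F_{\sigma_k})\ge\e^2p\,\e^{-2\beta r}\,\frac{V(\sigma_k+2r,B_{\sigma_k})}{V(\sigma_k,B_{\sigma_k})}\ge p.$$
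Under $\mu$, the number of $k\le n$ for which $A_k\cup\{\sigma_k>T_n\}$ occurs therefore dominates a binomial variable with parameters $n$ and $p$. Chernoff's bound gives $\mu(J_n)\le\e^{-pn/8}$. By~\eqref{e:Tn}, \eqref{e:harnack} and~\eqref{e:bulk},
$$\p(E\cap J_n)\le\e^{b(n+1)}\,\E\big[\e^{-\beta\Gamma_{T_n}}\big]\,\mu(J_n)\,u(T_n,0,0),\qquad\p(E)\ge c\,\p(\Gamma_{T_n}=0)\,u(T_n,0,0).$$
Lemma~\ref{l:soft}(a) and~\eqref{e:Tn} now give $Q(J_n)\le C\e^{Cbn-pn/8}$, with $C$ independent of $b$. Altogether,
$$Q(\rho<\infty,\ K=\infty)\le\sum_{n\ge1/b-1}\big(\e^{-n}+C\e^{Cbn-pn/8}\big),$$
which proves~\eqref{e:half} if $b$ is small enough.
\end{proof}

Assume~\eqref{e:large}, and let $a\le v<v'$ with $v'-v\ge\max\{1/4,\eta g(v')^2\}$. Apply the Markov property at $v$, Lemma~\ref{l:insert} with $\gamma=0$ and $r=c_0\eps^2$, and then Lemma~\ref{l:cheap}. Since $u(v,x,0)\le u(v,0,0)$, we obtain
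\begin{equation}\label{e:leave}
\p_y\big(\Gamma_{v'}\ge c_0\eps^2/2\ \big|\ E,\ \Gamma_v=0\big)\ge\frac{c_\eta\,\eps}{g(v')}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
Constants may now depend on $g$. Let $f=s$ on $[0,T]$ and $f=\infty$ afterwards. Then~\eqref{e:large} holds with $a=0$. Applying~\eqref{e:leave} with $\eta=1/8$ to the first half of every long block and using~\eqref{e:blocks}, we get
$$\p_y(\Gamma_t=0\mid E)\le\prod_{j\text{ long}}(1-c\eps/g_j)\le\e^{-c\eps(G(t)-3)}.$$
Applying~\eqref{e:leave} to $[0,1]$ with $\eta=g(1)^{-2}$ gives the bound $\e^{-c\eps}$ as well. Since $\max\{1,G(t)-3\}\ge G(t)/4$, the upper bound follows.

For the lower bound, note that $1+G(t)\le CG(t)$ for $t\ge1$. If $\eps=s^{1/2}$ or $G(t)\le G(T)/2$, use~\eqref{e:stay} with $t^*=T$, for which $\delta\le2\eps$. Otherwise $s=\eps^3G(T)$ and $G(T)<2G(t)$. Then Markov's inequality and Lemma~\ref{l:soft}(a) with $\beta=\eps^{-2}$ give
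\[\p_y(\Gamma_t=0\mid E)\ge\frac{\p_y(\Gamma_T=0)}{\e^{\beta s}\,\E_y[\e^{-\beta\Gamma_T}]}\ge\e^{-C\eps G(T)}\ge\e^{-2C\eps G(t)}.\qedhere\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:finite}}\label{sec:main}

We first show that a process which stays inside for a long time forgets its budget. For $t<T$, set
$$\chi_T(t,x):=\frac{\p_{t,x}(\Gamma_{t,T}=0)}{\p_{t,0}(\Gamma_{t,T}=0)}.$$
By~\eqref{e:harnack}, we have $\phi(x/g(t))\le\chi_T(t,x)\le1$.

\begin{lem}\label{l:forget}
As $T\to\infty$, $\chi_T$ decreases to a function $\chi$. There is a law $\Q_y$ whose $\p_y$-density on each $\F_t$ is proportional to $\1_{\{\Gamma_t=0\}}\chi(t,B_t)$. As $t'\to\infty$, the laws $\p_y(\,\cdot\mid E,\Gamma_{t'}=0)$ converge to $\Q_y$ locally in total variation, uniformly over all budgets.
\end{lem}

\begin{proof}
Intersecting $E$ with $\{\Gamma_{t'}=0\}$ amounts to setting $f=0$ on $[0,t']$. Consider such a budget, and choose $T\ge t'$ with $f=\infty$ on $(T,\infty)$. For $t<t'$, we claim that
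\begin{equation}\label{e:sandwich}
\chi_T(t,x)\le\frac{u(t,x,0)}{u(t,0,0)}\le\chi_{t'}(t,x).
\end{equation}
The first inequality is Lemma~\ref{l:swap} on $[t,T]$ with $\tilde g=g$ and $\psi=1$. The second is Lemma~\ref{l:swap} on $[t,t']$ with $\tilde g=g$ and $\psi=u(t',\cdot,0)$, applied to the budget which is zero on $[0,t']$ and infinite afterwards.

In particular, $\chi_T$ decreases to a limit $\chi$. The density of $\p_y(\,\cdot\mid E)$ on $\F_t$ is proportional to $\1_{\{\Gamma_t=0\}}$ times the middle term of~\eqref{e:sandwich} at $x=B_t$, and this term lies between $\chi$ and $\chi_{t'}$. The normalizing constant is at least $\Phi(t)>0$. Dominated convergence gives uniform convergence of the densities in $L^1$. The limits are consistent in $t$ and hence define $\Q_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemma~\ref{l:forget} with $f\equiv\infty$. Let $Q_T$ denote the conditional law in~(a) or~(b).

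Suppose that the respective criterion holds, and fix $t$. The ratio $(G(t^*)-G(t))/G(t^*)$ is bounded away from zero for $t^*\ge t+1$. In case~(a), \eqref{e:stay} with $t^*=T$ therefore gives $Q_T(\Gamma_t=0)\to1$. In case~(b), we can choose $t^*$ and $s$ such that $\delta$ is arbitrarily small, and~\eqref{e:stay} applies for all $T\ge t^*$. So again $Q_T(\Gamma_t=0)\to1$. Since $t$ is arbitrary, Lemma~\ref{l:forget} shows that $Q_T\to\Q_y$ locally in total variation.

Suppose that the criterion fails. Then there are $a\ge0$ and $\eps\in(0,1]$ such that~\eqref{e:large} holds along a sequence $T\to\infty$. By~\eqref{e:harnack} and Lemma~\ref{l:mono}(a),
$$\p_y(E,\ \Gamma_a=0)\ge\Phi(a)u(a,0,0)\ge\Phi(a)\p_y(E).$$
Together with~\eqref{e:leave} for $[a,a+1]$, this shows that the $Q_T$-probability of
$$\Big\{\int_0^{a+1}\1_{\{|B_v|\ge g(v)\}}\D v\ge c_0\eps^2/2\Big\}$$
is bounded away from zero along the sequence. This set of paths is closed, by Fatou's lemma. It is $\Q_y$-null, by the form of the density in Lemma~\ref{l:forget}. The portmanteau theorem rules out weak convergence to $\Q_y$.
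\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $Q_T:=\p_y(\,\cdot\mid\Gamma_T\le s)$. We first prove
\begin{equation}\label{e:last}
\lim_{t\to\infty}\ \sup_{T\ge t}Q_T(\Gamma_T>\Gamma_t)=0.
\end{equation}
Let $\eta>0$ be small, $t':=t+s/\eta$ and $T\ge t'$. Since $\Gamma_T\le s$ under $Q_T$, there is $v\in[t,t']$ with $Q_T(|B_v|>g(v))\le\eta$. Lemma~\ref{l:mono}(b) then gives $Q_T(|B_v|>(1-\eta)g(v))\le C\eta$. On the complementary event, condition on $\F_v$ and apply Lemma~\ref{l:soft}(b) to the boundary $g(v+\cdot)$ and the remaining budget, with $\theta=1-\eta$ and the trivial value $\beta=1/s$. We obtain
$$Q_T(\Gamma_T>\Gamma_{t'})\le C\eta+C_\eta\sqrt s\,\big(G(\infty)-G(t)+1/g(t)\big).$$
As $G(\infty)<\infty$ forces $g(t)\to\infty$, letting $t\to\infty$ and then $\eta\to0$ proves~\eqref{e:last}.

On $\F_t$, the law $Q_T(\,\cdot\mid\Gamma_T=\Gamma_t)$ has a density proportional to $\1_{\{\Gamma_t\le s\}}\chi_T(t,B_t)$. By Lemma~\ref{l:forget}, it converges there in total variation as $T\to\infty$. Taking $t$ large and using~\eqref{e:last}, we see that $(Q_T)$ is Cauchy in total variation on each fixed $\F_{t_0}$. This defines $\Q_y^s$.

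By~\eqref{e:last}, $\Q_y^s(\Gamma_\infty>\Gamma_t)\to0$, so the set of times spent outside is almost surely bounded. Also by~\eqref{e:last},
$$\Q_y^s(\Gamma_\infty=0)=\lim_{t\to\infty}\lim_{T\to\infty}Q_T(\Gamma_t=0)=\lim_{T\to\infty}Q_T(\Gamma_T=0).$$
This limit is positive by Lemma~\ref{l:soft}(b) with $t=T$ and $\beta=1/s$. It is less than one by~\eqref{e:leave}, since~\eqref{e:large} holds with $a=0$ and an $\eps$ independent of $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:domain}}\label{sec:domain}

In this section, we write $\Gamma:=\Gamma^D$ and $F_t(x,s):=\p_x(\Gamma_t\le s)$, which is non-increasing in $t$. Constants may depend on $D$ and $y$. Fix a closed unit ball $A$ disjoint from $\overline D$. We will use that, for $0<t<t'$,
\begin{equation}\label{e:gauss}
p_{t'}(x',z)\ge c_{t,t'}\,p_t(x,z),\qquad x\in D,\ x'\in A,\ z\in\R^d.
\end{equation}

\subsection{Preliminaries}

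For almost every $z\notin D$, namely for each Lebesgue density point of $D^c$,
\begin{equation}\label{e:lebesgue}
\Gamma_t/t\to1\quad\text{in $\p_z$-probability as }t\searrow0.
\end{equation}
For such $z$, we thus have $F_t(z,0)=0$ for all $t>0$. The Markov property at $t$ and time reversal give
\begin{equation}\label{e:reverse}
\p_x(\Gamma_{2t}\le r,\ B_{2t}\notin K)\le(2\pi t)^{-d/2}\int_{K^c}F_t(z,r)\D z
\end{equation}
for all Borel sets $K$ and $r\ge0$. In particular, $B_t\in D$ almost surely on $\{\Gamma_t=0\}$.

It follows that $S_t\psi(x):=\E_x[\psi(B_t);\Gamma_t=0]$ defines a semigroup of self-adjoint Hilbert--Schmidt operators on $L^2(D)$. Its kernel dominates the Dirichlet heat kernel of $D$, which is strictly positive because $D$ is connected. By the Perron--Frobenius theorem~\cite[Theorem~XIII.43]{RS78}, the largest eigenvalue $\e^{-\lambda_D}<1$ of $S_1$ is simple, with a positive normalized eigenfunction $\varphi$. We take the version $\varphi=\e^{\lambda_D}S_1\varphi$, which is bounded and satisfies $\varphi(y)>0$. Since $S_1$ maps $L^2(D)$ boundedly into the bounded functions, the spectral gap yields
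\begin{equation}\label{e:gap}
\sup_x\big|\e^{\lambda_Dt}S_t\psi(x)-\langle\varphi,\psi\rangle\varphi(x)\big|\le C\e^{-ct}\|\psi\|_\infty,\qquad t\ge1.
\end{equation}
Taking $\psi=1$ proves the first assertion of the theorem. The density of $\Q_y^D$ on $\F_t$ is $\e^{\lambda_Dt}\1_{\{\Gamma_t=0\}}\varphi(B_t)/\varphi(y)$.

\subsection{Sublinear budgets}

Let $s=s_T=o(T)$. Set $M_t:=\sup_xF_t(x,s)$ and $m_t:=\langle\varphi,F_t(\cdot,s)\rangle$.

\begin{lem}\label{l:domain}
\begin{enumerate}[(a)]
\item For each $r>0$, we have $\sup_xF_t(x,s-r)=o(M_t)$ as $T\to\infty$, uniformly in $t\in[T/3,T]$.
\item For large $T$, we have $M_t\le Cm_t$ for all $t\in[5T/6,T]$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Forcing the path to stay in $A$ during $[r/8,r/4]$ and using~\eqref{e:gauss}, we find
$\E_x[\Gamma_r;B_r\in\mathrm dz]\ge c_rp_{r/2}(x,z)\D z$ for $x\in D$. For all $x\in\R^d$ and $v\le t-r$, it follows that
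\begin{align*}
\E_x[\Gamma_{v+r}-\Gamma_v;\,\Gamma_t\le s]&\ge c_r\,\E_x\Big[\1_D(B_v)\int p_{r/2}(B_v,z)F_{t-v-r}(z,s-r-\Gamma_v)\D z\Big]\\
&\ge c_r\,\p_x(B_v\in D,\ \Gamma_t\le s-r).
\end{align*}
Integration over $v\in[0,t-r]$ gives $rsF_t(x,s)\ge c_r(t-r-s)F_t(x,s-r)$, which proves~(a).

(b) Since $F_{t+v}(\cdot,s)\ge S_vF_t(\cdot,s)$, we have $m_{t+v}\ge\e^{-\lambda_Dv}m_t$. In particular, $m_t\ge c\e^{-\lambda_Dt}$. Let $\eta:=\e^{-3\lambda_D}$. By~\eqref{e:reverse} and dominated convergence, for compact $K\subseteq D$,
$$\limsup_{r\searrow0}\ \sup_x\p_x(\Gamma_1\le r,\ B_1\notin K)\le|D\setminus K|.$$
Choose $K$ and $r$ such that the supremum is at most $\eta/2$. Splitting according to whether $B_1\in K$ and whether $\Gamma_1\le r$, and using~(a), we get for large $T$
$$M_{t+1}\le\int_KF_t(z,s)\D z+\frac\eta2M_t+\sup_xF_t(x,s-r)\le Cm_t+\eta M_t,\qquad t\in[T/3,T].$$
Here we used that $\varphi$ is bounded away from zero on $K$, by comparison with the Dirichlet heat kernel. For $t\in[5T/6,T]$, iterating $n=\lfloor T/2\rfloor$ times gives
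\[M_t\le C\sum_{k=0}^{n-1}\eta^k\e^{\lambda_D(k+1)}m_t+\eta^n\le Cm_t.\qedhere\]
\end{proof}

Fix a large $t'$ and let $\psi:=F_{T-t'}(\cdot,s)/m_{T-t'}$. For large $T$, we have $\langle\varphi,\psi\rangle=1$ and $\psi\le C$, with $C$ independent of $t'$. By~\eqref{e:gap} and Lemma~\ref{l:domain}, for every $r>0$,
\begin{align*}
\p_y(\Gamma_{t'}=0,\ \Gamma_T\le s)&=m_{T-t'}S_{t'}\psi(y)\ge\tfrac12\e^{-\lambda_Dt'}\varphi(y)\,m_{T-t'},\\
\p_y(\Gamma_{t'}>0,\ \Gamma_T\le s)&\le C\big(\p_y(0<\Gamma_{t'}\le r)+o(1)\big)\,m_{T-t'}.
\end{align*}
Letting $T\to\infty$ and then $r\searrow0$ gives $\p_y(\Gamma_{t'}>0\mid\Gamma_T\le s)\to0$. On $\F_t$, $t<t'$, the law $\p_y(\,\cdot\mid\Gamma_{t'}=0,\Gamma_T\le s)$ has density $\1_{\{\Gamma_t=0\}}S_{t'-t}\psi(B_t)/S_{t'}\psi(y)$. By~\eqref{e:gap}, this is uniformly close to the density of $\Q_y^D$ when $t'$ is large. This proves convergence locally in total variation.

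\subsection{Necessity of the condition}

Assume that $Q_T:=\p_y(\,\cdot\mid\Gamma_T\le s)$, with $s=s_T$, converges weakly to $\Q_y^D$, but that $s\ge aT$ along a sequence $T\to\infty$, where $a>0$. We work along this sequence. Fix $r>0$ such that $1/(2r)$ is an integer.

The event $\{\Gamma_r\le r/4,\ B_r\in A\}$ has positive $\p_y$-probability. Following it by an unrestricted piece of duration $r/4$ and using~\eqref{e:gauss}, we obtain
$$\p_y(B_r\in A,\ \Gamma_T\le s)\ge c_r\int p_{r/8}(y,z)F_{T-5r/4}(z,s-r/2)\D z\ge c_rF_{T-r}(y,s-r/2).$$
Weak convergence implies $Q_T(B_r\in A)\to0$. Hence
\begin{equation}\label{e:small}
F_T(y,s-r/2)\le F_{T-r}(y,s-r/2)=o(F_T(y,s)),
\end{equation}
and in particular $Q_T(\Gamma_T\ge aT-1)\to1$.

Divide time into steps of length $2r$. Call a step $[v,v+2r]$ \emph{removable} if $\Gamma_{v+2r}-\Gamma_v\ge3r/2$ and $|B_{v+2r}-B_v|\le1$. We have $p_{2r}(x,z)\le C_rp_r(x,z)$ for $|x-z|\le1$, and $\Gamma_{v+r}\le\Gamma_v+r$. So, for each step within $[0,T]$,
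$$\p_y(\text{removable},\ \Gamma_T\le s)\le C_r\,\E_y\big[F_{T-v-2r}(B_{v+r},s-3r/2-\Gamma_v)\big]\le C_rF_{T-r}(y,s-r/2).$$
By~\eqref{e:small}, the total length of the removable steps has $Q_T$-expectation $o(T)$. Let $N_T$ be the time spent outside $D$ during the non-removable steps within $[0,T]$. We conclude that
\begin{equation}\label{e:contra}
Q_T(N_T\ge aT/2)\to1.
\end{equation}

We show that this is impossible for small $r$. Set
$$q_r(z):=\E_z[\Gamma_{2r}/(2r);\ \text{the first step is not removable}]\le1.$$
As $r\to0$, we have $q_r\to0$ on the open set $D$, almost everywhere on $D^c$ by~\eqref{e:lebesgue}, and uniformly at distance at least $1$ from $D$. Therefore $\E_xq_r(B_t)\to0$ uniformly in $x\in\R^d$ and $t\ge\delta$, for each $\delta>0$. Summing over the steps in $[0,1]$ gives $\sup_x\E_xN_1\to0$.

Choose $\vartheta$ with $\vartheta a/2>\lambda_D+\log2$. Since $0\le N_1\le1$, we can fix $r$ such that $\sup_x\E_x\e^{\vartheta N_1}\le2$. The Markov property at integer times yields
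$$\p_y(N_T\ge aT/2)\le2^{T+1}\e^{-\vartheta aT/2}=o(\e^{-\lambda_DT}).$$
By~\eqref{e:gap}, $F_T(y,s)\ge\p_y(\Gamma_T=0)\ge c\e^{-\lambda_DT}$. This contradicts~\eqref{e:contra} and completes the proof of Theorem~\ref{thm:domain}.\qed

\begin{thebibliography}{AKS23}
\bibitem[AKS23]{AKS23} F.~Aurzada, M.~Kolb and D.~T.~Schickentanz. Brownian motion conditioned to spend limited time outside a bounded interval -- an extreme example of entropic repulsion. arXiv:2308.04866.
\bibitem[ALS23]{ALS23} F.~Aurzada, M.~Lifshits and D.~T.~Schickentanz. Brownian motion conditioned to have restricted $L_2$-norm. arXiv:2312.12982.
\bibitem[AS22]{AS22} F.~Aurzada and D.~T.~Schickentanz. Brownian motion conditioned to spend limited time below a barrier. \emph{Stochastic Process. Appl.} 146 (2022). arXiv:2104.06354.
\bibitem[BB10]{BB10} I.~Benjamini and N.~Berestycki. Random paths with bounded local time. \emph{J. Eur. Math. Soc.} 12 (2010), 819--854.
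\bibitem[BB11]{BB11} I.~Benjamini and N.~Berestycki. An integral test for the transience of a Brownian path with limited local time. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011). arXiv:0806.0597.
\bibitem[BG17]{BG17} F.~Bei and B.~G\"uneysu. Kac regular sets and Sobolev spaces in geometry, probability and quantum physics. arXiv:1708.05542.
\bibitem[BSS26]{BSS26} B.~Budway, M.~Sasada and M.~Shkolnikov. Dynamical phase transition in Brownian motion via sharp large deviations. arXiv:2611.31453.
\bibitem[Kes63]{Kes63} H.~Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} 4 (1963), 960--969.
\bibitem[KM59]{KM59} S.~Karlin and J.~McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9 (1959), 1141--1164.
\bibitem[Kni69]{Kni69} F.~B.~Knight. Brownian local times and taboo processes. \emph{Trans. Amer. Math. Soc.} 143 (1969), 173--185.
\bibitem[KS16]{KS16} M.~Kolb and M.~Savov. Transience and recurrence of a Brownian path with limited local time. \emph{Ann. Probab.} 44 (2016). arXiv:1312.4131.
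\bibitem[Nov81]{Nov81} A.~A.~Novikov. On estimates and the asymptotic behavior of nonexit probabilities of a Wiener process to a moving boundary. \emph{Math. USSR-Sb.} 38 (1981), 495--505.
\bibitem[O\c{c}a18]{Oca18} W.~O\c{c}afrain. Quasi-stationarity for one-dimensional renormalized Brownian motion. arXiv:1809.07547.
\bibitem[RS78]{RS78} M.~Reed and B.~Simon. \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}. Academic Press, 1978.
\bibitem[Sch26]{Sch26} T.~Schmidt. Conditioned Brownian motion and local equivalence of path ensembles. arXiv:2608.19744.
\end{thebibliography}

\end{document}
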